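# A short proof of the o-minimal Hauptvermutung

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiota proved that definably homeomorphic compact polyhedra are PL homeomorphic, in any o-minimal expansion of a real closed field. His proof goes through the triangulation of definable functions and the theory of regular neighborhoods. We give a proof that needs neither. The classical proof of the triangulation theorem straightens a definable set one coordinate at a time. We show that the PL type of the result is independent of all choices, including the linear coordinates, and we apply this to the graph of the homeomorphism.

*Mathematics Subject Classification:* 03C64, 57Q15, 57Q25.
*Key words:* Hauptvermutung, o-minimal structure, triangulation.

Our aim is Shiota's theorem, stated as theorem 2.1 in §2, and the new step in its proof is lemma 2.5.

## §1. PL bands over an ordered field

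Throughout this section $R$ is an ordered field. A *polyhedron* is a finite union of simplexes in some $R^n$, that is, a compact polyhedron in the sense of [S₂]. A map on a polyhedron is *PL* if its graph is a polyhedron. A *cell* is a bounded set defined by finitely many weak affine inequalities, and $\operatorname{Int}C$ is the relative interior of a cell $C$.

We need only the following facts from Chapters 1 and 2 of [R-S]. They are linear algebra and hold over any ordered field.

- Cells are polyhedra. So are finite unions, finite intersections, products and affine images of polyhedra. Hence composites, inverses, sums, maxima and minima of PL maps are PL.
- Given finitely many subpolyhedra of a polyhedron $B$ and PL functions on $B$, some simplicial decomposition of $B$ makes the former subcomplexes and the latter affine on each simplex.
- Let $K$ be a finite complex of cells, and choose $\hat C\in\operatorname{Int}C$ for each $C\in K$. The simplexes $\hat C_0\cdots\hat C_r$ with $C_0\subsetneq\dots\subsetneq C_r$ form a subdivision $K'$ of $K$, called a *derived subdivision*.

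For functions $f,g$ on a set $B\subset R^m$ and for $D\subset B$, put
$$\{f\le g\}=\{x\in B: f(x)\le g(x)\},\qquad [f,g]_D=\{(x,t)\in D\times R: f(x)\le t\le g(x)\}.$$
We call $[f,g]_D$ a *band*. It is a polyhedron if $D$ is a polyhedron and $f,g$ are PL on $D$.

A *lift* of a homeomorphism $\phi:B\to B'$ is a homeomorphism $\Phi:B\times R\to B'\times R$ of the form $\Phi(x,t)=(\phi(x),\theta(x,t))$, with $\theta$ strictly increasing in $t$. It carries the graph of a function $f$ onto the graph of a function $\Phi_*f$, and
$$\Phi([f,g]_D)=[\Phi_*f,\Phi_*g]_{\phi(D)},\qquad \phi(\{f\le g\})=\{\Phi_*f\le\Phi_*g\}.\tag{$*$}$$
The second equality is the only obstruction to prescribing $\Phi_*$ on finitely many functions.

**Lemma 1.1.** *Let $\phi:B\to B'$ be a homeomorphism. Let $f_1,\dots,f_k$ and $f'_1,\dots,f'_k$ be continuous functions on $B$ and $B'$, respectively, such that $\phi(\{f_i\le f_j\})=\{f'_i\le f'_j\}$ for all $i,j$.*

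*(1) There is a lift $\Phi$ of $\phi$ with $\Phi_*f_i=f'_i$ for all $i$. It is definable from $\phi$ and the given functions in the ordered field $R$.*

*(2) If $B,B'$ are polyhedra and $\phi,f_i,f'_i$ are PL, then $\Phi$ can be chosen PL on every polyhedron in $B\times R$.*

*Proof.* Replacing $f'_i$ with $f'_i\circ\phi$, we assume $\phi=\mathrm{id}$. At each point, one permutation sorts both lists of values. The $i$-th smallest value is obtained from the list by maxima and minima, so it is continuous, and PL in case (2). We may therefore assume $f_1\le\dots\le f_k$ and $f'_1\le\dots\le f'_k$. The nonnegative functions $d_i=f_{i+1}-f_i$ and $d'_i=f'_{i+1}-f'_i$ have the same zeros.

(1) For $t\le f_1(x)$ let $\theta(x,t)=t-f_1(x)+f'_1(x)$. For $t\ge f_k(x)$ let $\theta(x,t)=t-f_k(x)+f'_k(x)$. In between, put
$$\theta(x,f_i(x)+s)=f'_i(x)+s\,d'_i(x)/d_i(x)\qquad(0\le s\le d_i(x)),$$
reading the last term as $0$ if $d_i(x)=0$. This term lies between $0$ and $d'_i(x)$, so it is continuous also at the zeros of $d_i$. Thus $\theta$ is continuous on each member of a finite closed cover of $B\times R$. Exchanging the two lists gives the inverse of $\Phi$.

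(2) Decompose $B$ so that all $d_i,d'_i$ are affine on each simplex. Since $d_i$ and $d'_i$ vanish at the same vertices, there is a positive $M\in R$ with $d_i/M\le d'_i\le Md_i$ at the vertices, and hence everywhere. Replace the last term of the formula above with
$$\min\{Ms,\ d'_i(x)-(d_i(x)-s)/M\}.$$
This is PL in $(x,s)$, and it increases strictly from $0$ to $d'_i(x)$ as $s$ runs from $0$ to $d_i(x)$. Its inverse is $s'\mapsto\max\{s'/M,\ d_i(x)-M(d'_i(x)-s')\}$, so $\Phi$ is again a lift. ∎

**Lemma 1.2.** *Let $K'$ be a derived subdivision of a finite cell complex $K$. Let $f,g$ be functions on $|K|$ such that $\{f\le g\}$ and $\{g\le f\}$ are unions of cells of $K$. Let $f',g'$ agree with $f,g$ at the vertices of $K'$ and be affine on its simplexes. Then $f'-g'$ and $f-g$ have the same sign at every point.*

*Proof.* Let $C\in K$. If $f(\hat C)=g(\hat C)$, then $f=g$ on $C$, and so $f'=g'$ on $C$. Otherwise, say $f(\hat C)<g(\hat C)$. Then $f\le g$ on $C$ and $f<g$ on $\operatorname{Int}C$. Each point of $\operatorname{Int}C$ is a convex combination of the vertices of a simplex of $K'$ in $C$, with positive weight on $\hat C$. Hence $f'<g'$ on $\operatorname{Int}C$. ∎

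## §2. o-minimal Hauptvermutung

Now let $R$ be any real closed field, with an o-minimal structure expanding its ordered field structure. **All sets and maps below are definable.** *Compact* means closed and bounded. By Milnor [M], real polyhedra can have the same topological type and different PL types. Shiota showed that definability rules this out.

**Theorem 2.1** (Shiota [S₂], [S₃]). *Let $X_1,X_2\subset R^n$ be polyhedra, with subpolyhedra $X_{1,i}\subset X_1$ and $X_{2,i}\subset X_2$ for $i=1,\dots,k$. Suppose a definable homeomorphism $\pi:X_1\to X_2$ carries each $X_{1,i}$ onto $X_{2,i}$. Then some PL homeomorphism $X_1\to X_2$ does the same.*

Over the reals this is due to Shiota and Yokoi [S-Y] for subanalytic homeomorphisms, and to Shiota [S₁] for any o-minimal structure. Their approximation arguments are unavailable over non-archimedean fields. Coste [C] transferred the semialgebraic case to all real closed fields; see also Baro [B].

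The proofs of the general case known to us are those of [S₂] and [S₃]. Their key step is to triangulate a definable function on a polyhedron by a homeomorphism of that same polyhedron. In [S₂] this requires nonlinear perturbations of a tower of projections, and the theorem is then deduced using links, collars and regular neighborhoods. The proof below uses none of these tools, and no theory of PL manifolds or balls.

For $A\subset R^m\times R$ and $x\in R^m$, write $A_x=\{t:(x,t)\in A\}$. We take the following textbook facts from [v].

**(F1)** *Cell decomposition and calculus* (Chapters 3, 4, 6, 7). A set $W\subset R^m\times R$ with finite fibers $W_x$ is a finite union of graphs of continuous functions on locally closed sets. The boundary of a subset of $R^n$ has dimension $<n$. A function on $R^n$ is $C^1$ outside a closed set of dimension $<n$. The intermediate and mean value theorems hold. Continuous images of compact sets are compact, and a bounded function with closed graph is continuous.

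**(F2)** *Tietze extension* (Chapter 8, §3). A continuous function on a closed subset of $R^n$ extends continuously to $R^n$.

**(F3)** *Good directions* (Chapter 7, §4). If $Z\subset R^n$ and $\dim Z<n$, where $n\ge1$, there is a line $L$ through $0$ such that each line parallel to $L$ meets $Z$ in a finite set. We call $L$ *good* for $Z$.

We define *triangular* homeomorphisms of a finite-dimensional vector space $V$ by induction on the dimension. The identity of the zero space is triangular. Let $L\subset V$ be a line through $0$. A homeomorphism $\tau$ of $V$ is *$L$-triangular* if it carries each line parallel to $L$ onto such a line, preserving orientation, and induces a triangular homeomorphism $\bar\tau$ of $V/L$. It is *triangular* if it is $L$-triangular for some $L$.

In linear coordinates with last axis $L$, the $L$-triangular homeomorphisms of $R^n$ are exactly the lifts of triangular homeomorphisms of $R^{n-1}$. An *$L$-band* is a band $[f,g]_D$ in such coordinates, with $D$ compact and $f,g$ continuous on $R^{n-1}$. This notion also depends only on $L$.

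A homeomorphism $\tau$ of $R^n$ *straightens* a finite family $\mathcal A$ of compact sets if $\tau(A)$ is a polyhedron for each $A\in\mathcal A$. If $\tau$ and $\tau'$ both straighten $\mathcal A$, we write $\tau\sim\tau'$ when some PL homeomorphism $\tau(\bigcup\mathcal A)\to\tau'(\bigcup\mathcal A)$ carries each $\tau(A)$ onto $\tau'(A)$. For fixed $\mathcal A$ this is an equivalence relation. We deduce theorem 2.1 from the next result.

**Theorem 2.2.** *Let $\mathcal A$ be a finite family of compact subsets of $R^n$.*

*(1) Some triangular homeomorphism straightens $\mathcal A$.*

*(2) If $\tau$ and $\tau'$ are triangular and straighten $\mathcal A$, then $\tau\sim\tau'$.*

Part (1) is the classical triangulation theorem ([Ł], [H], Chapter 8 of [v]). Lemmas 1.1(1), 1.2, 2.3 and 2.4 are a version of its usual proof, which we include because part (2) reuses the steps.

The plan of passing to a graph and exchanging two neighboring coordinates has a precedent in Chapter 4, §2 of [v], where it gives the invariance of the Euler characteristic under definable bijections. Monotonicity as a way to make cylindrical sets independent of the order of coordinates is also a theme of [B-G-V].

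*Proof that theorem 2.2 implies theorem 2.1.* By (F2), extend $\pi$ and $\pi^{-1}$ to continuous maps $F,G:R^n\to R^n$. Define homeomorphisms of $R^n\times R^n$ by
$$\tau(x,y)=(x,\ y-F(x)),\qquad \tau'(x,y)=(x-G(y),\ y).$$
Each arises from the identity of one factor by $n$ successive lifts, so each is triangular. Let $\mathcal A$ consist of the graphs of $\pi$ and of its restrictions to the $X_{1,i}$. Then $\tau$ carries these graphs onto $X_1\times\{0\}$ and $X_{1,i}\times\{0\}$, while $\tau'$ carries them onto $\{0\}\times X_2$ and $\{0\}\times X_{2,i}$. The relation $\tau\sim\tau'$ is the desired conclusion. ∎

*Note.* Let $\phi$ be a homeomorphism of $R^m$, and let $r:R^m\to B$ be a continuous retraction onto a subset. A lift $(\phi(x),\theta(x,t))$ of $\phi|_B$ extends to the lift $(\phi(x),\theta(r(x),t))$ of $\phi$. This applies when $B$ is a cube $[-M,M]^m$, the image of a cube under an ambient homeomorphism, or the product of such an image with $R$.

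**Lemma 2.3.** *Let $f_1,\dots,f_k$ be continuous functions on a cube $Q\subset R^m$. Let $\phi$ be a homeomorphism of $R^m$ that straightens $Q$ and all the sets $\{f_i\le f_j\}$. Then $\phi$ has a lift $\Phi$ such that every $\Phi_*f_i$ is PL on $\phi(Q)$. This lift straightens $[f_i,f_j]_D$ whenever $\phi$ straightens $D\subset Q$.*

*Proof.* Take a simplicial decomposition of $\phi(Q)$ in which all $\phi(\{f_i\le f_j\})$ are subcomplexes. Let $f'_i$ be the affine interpolation of $f_i\circ\phi^{-1}$ on a derived subdivision. By lemma 1.2, $\{f'_i\le f'_j\}=\phi(\{f_i\le f_j\})$. Now apply lemma 1.1(1) and the note. The last assertion follows from $(*)$. ∎

**Lemma 2.4.** *(1) Assume theorem 2.2(1) in $R^m$. Then a compact set $W\subset R^m\times R$ with finite fibers is covered by the graphs of finitely many continuous functions on $R^m$.*

*(2) Let $g_0,\dots,g_l$ be continuous functions on a cube $Q$, and let $A\subset Q\times R$ be compact. Suppose the boundary points of each fiber $A_x$ are among the $g_p(x)$. Then $A$ is a finite union of bands $[g_p,g_q]_E$ with $E\subset\{g_p\le g_q\}$ compact.*

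*Proof.* (1) By (F1), it suffices to cover the graph of a continuous function $g:U\to R$, where $U$ is locally closed and the graph lies in $W$. Straighten the compact sets $\overline U$ and $\overline U\setminus U$. The image of $U$ is then a finite union of open simplexes, so we may assume that $U$ is an open simplex.

Let $x\in\overline U$, and suppose $\liminf_{z\to x}g(z)<t<\limsup_{z\to x}g(z)$. As $U$ is convex, the intermediate value theorem shows that $g$ takes the value $t$ arbitrarily near $x$. Hence $t\in W_x$. Since $W_x$ is finite and $g$ is bounded, the two limits are equal and finite. So $g$ extends continuously to $\overline U$, and then to $R^m$ by (F2).

(2) Let $E_{pq}$ be the set of $x\in\{g_p\le g_q\}$ such that $(x,(1-s)g_p(x)+sg_q(x))\in A$ for all $s\in[0,1]$. It is an intersection of closed subsets of $Q$, so it is compact. Each $A_x$ is a finite union of points and closed intervals, with ends among the $g_p(x)$. Hence $A=\bigcup_{p,q}[g_p,g_q]_{E_{pq}}$. ∎

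*Proof of theorem 2.2(1).* We use induction on $n$, the case $n=0$ being trivial. Let $W$ be the union of the boundaries of the members of $\mathcal A$. Take as last axis a line that is good for $W$, and choose a cube $Q$ with $\bigcup\mathcal A\subset Q\times R$.

By lemma 2.4, each $A\in\mathcal A$ is a finite union of bands $[g_p,g_q]_E$, where the $g_p$ are continuous on $Q$ and the sets $E\subset Q$ are compact. By induction, a triangular homeomorphism straightens $Q$, the sets $E$ and the sets $\{g_p\le g_q\}$. Its lift from lemma 2.3 straightens $\mathcal A$. ∎

The next lemma lets us change the last axis. Its idea is planar: the graph of a strictly monotone function is a graph over either axis, so it can be moved onto a monotone polygonal arc with the same ends either vertically or horizontally.

**Lemma 2.5.** *Let $\mathcal B$ be a finite family of $L$-bands in $R^n$, where $n\ge2$. There is a set $Z\subset R^n$ of dimension $<n$ with the following property. For every line $L^*$ good for $Z$, there are an $L$-triangular $\rho$ and an $L^*$-triangular $\rho^*$ that straighten $\mathcal B$ and satisfy $\rho(A)=\rho^*(A)$ for all $A\in\mathcal B$.*

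*Proof.* Write the bands as $[f_i,f_j]_D$, where $f_1,\dots,f_k$ are continuous on $R^{n-1}$ and $D$ belongs to a finite family $\mathcal D$ of compact sets. By (F1), choose a nonempty closed set $S\subset R^{n-1}$ of dimension $<n-1$ that contains the boundaries of all the sets $D$ and $\{f_i\le f_j\}$, and outside which all $f_i$ are $C^1$. Put
$$Z=(S\times R)\cup\bigcup_i\operatorname{graph}f_i .$$

Let $L^*$ be good for $Z$. Then $L^*\ne L$, because $S\neq\emptyset$. Choose linear coordinates $(y,a,b)\in R^{n-2}\times R\times R$ in which $L^*$ is the $a$-axis and $L$ is the $b$-axis. This can be done by changing coordinates in $R^{n-1}$ and adding one linear function to all the $f_i$, so $S$ keeps its properties.

*Step 1. Cutting the graphs into monotone arcs.* The set
$$W=S\cup\bigcup_i\{(y,a)\notin S:\ (\partial f_i/\partial a)(y,a)=0\}$$
is closed. Its fibers $W_y$ are finite. Otherwise some interval in $\{y\}\times R$ would lie in $S$, or some $f_i$ would be constant on such an interval. In either case $Z$ would contain a segment parallel to $L^*$.

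Take a cube $B=Q\times[-M,M]$ containing $\bigcup\mathcal D$, and restrict the $f_i$ to $B$. Add to $\mathcal D$ the sets $\{f_i\le f_j\}$, which are now compact and include $B$ itself. By lemma 2.4(1), $W\cap B$ is covered by finitely many graphs of continuous functions on $Q$. Truncate these functions at $\pm M$, add the constants $\pm M$, and sort them. We obtain continuous functions
$$-M=g_0\le g_1\le\dots\le g_l=M$$
whose graphs cover $W\cap B$. For $y\in Q$ put
$$I_p(y)=\{a: g_p(y)<a<g_{p+1}(y)\},\qquad c_{ip}(y)=f_i(y,g_p(y)).$$
The segment $\{y\}\times I_p(y)$ misses $W$. So whenever it is nonempty, the following hold.

**(i)** Each $f_i(y,\cdot)$ is strictly monotone on $\overline{I_p(y)}$.

**(ii)** Each $D\in\mathcal D$ either contains or misses $\{y\}\times I_p(y)$. In particular, each $f_i-f_j$ has constant sign there.

By (ii) and lemma 2.4(2), each $D\in\mathcal D$ is a finite union of bands $[g_p,g_q]_E$. Let $\mathcal E$ consist of $Q$, these sets $E$, and all the sets $\{g_p\le g_q\}$ and $\{c_{ip}\le c_{jq}\}$.

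*Step 2. Making the ends of the arcs PL.* By theorem 2.2(1), a triangular homeomorphism $\phi$ of $R^{n-2}$ straightens $\mathcal E$. Lemma 2.3 gives a lift $(\phi(y),\alpha(y,a))$ that makes the $g_p$ PL, and a lift $(\phi(y),\beta(y,b))$ that makes the $c_{ip}$ PL. The homeomorphism
$$\Psi(y,a,b)=(\phi(y),\ \alpha(y,a),\ \beta(y,b))$$
is a lift of the first along the $b$-axis and of the second along the $a$-axis. It is therefore both $L$-triangular and $L^*$-triangular.

Transport all our sets and functions by $\Psi$ and the maps it induces, keeping their names. Since $\alpha(y,\cdot)$ and $\beta(y,\cdot)$ are strictly increasing and $\beta$ does not involve $a$, properties (i), (ii) and the identity $c_{ip}(y)=f_i(y,g_p(y))$ persist. Now the $g_p$ and $c_{ip}$ are PL, and the members of $\mathcal E$ and $\mathcal D$ are polyhedra. The note applies to $B=[g_0,g_l]_Q$ and to $Q\times R$.

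It suffices to find two lifts of the identity, one along the $b$-axis and one along the $a$-axis, that carry each $[f_i,f_j]_D$ onto the same polyhedron. Their composites with $\Psi$ will be $\rho$ and $\rho^*$.

*Step 3. A monotone PL model.* Take a simplicial decomposition $T$ of $Q$ in which the members of $\mathcal E$ are subcomplexes and the $g_p$ and $c_{ip}$ are affine on each simplex. The cells $[g_p,g_p]_\sigma$ and $[g_p,g_{p+1}]_\sigma$, for $\sigma\in T$, form a cell complex $K$ with $|K|=B$. Each $D\in\mathcal D$ is a union of cells of $K$.

For a cell $C$ over $\sigma$, let $\hat C$ be the midpoint of its fiber over the barycenter of $\sigma$. Let $K'$ be the resulting derived subdivision, and let $f'_i$ be the affine interpolation of $f_i$ on $K'$.

*Statement.* The PL functions $f'_i$ satisfy (i). Moreover $f'_i(y,g_p(y))=c_{ip}(y)$, and $f'_i-f'_j$ has the same sign as $f_i-f_j$ everywhere on $B$.

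*Proof of the statement.* The assertion on signs is lemma 1.2. The equality holds because $f_i$ is already affine on each cell $[g_p,g_p]_\sigma$.

To prove (i), fix $i$ and $C=[g_p,g_{p+1}]_\sigma$. Call a segment *horizontal* if it has positive length and is parallel to the $a$-axis. By the choice of $T$, one of the inequalities $c_{ip}\le c_{i,p+1}$ and $c_{ip}\ge c_{i,p+1}$ holds on all of $\sigma$. Suppose the first holds, the other case being symmetric. By (i), $f_i$ increases strictly with $a$ on every horizontal segment in $C$.

Let $\delta\subset C$ be a simplex of $K'$ containing a horizontal segment. The projection $(y,a)\mapsto y$ sends the vertices of $\delta$ to vertices of a single simplex of the barycentric subdivision of $T$. It is not injective on $\delta$, so it identifies two vertices. Thus $\delta$ has a horizontal edge.

The function $f'_i$ agrees with $f_i$ at the ends of this edge and is affine on $\delta$. Hence it increases strictly on every horizontal segment in $\delta$. Each nondegenerate fiber of $C$ is a finite union of such segments, so $f'_i$ increases strictly on it. This proves the statement.

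*Step 4. Reaching the model along the $b$-axis.* By the statement, lemma 1.1(1) applies to the identity of $B$ and the lists $(f_i)$, $(f'_i)$. Extend the resulting lift by the note. By $(*)$, it carries each $[f_i,f_j]_D$ onto the polyhedron $[f'_i,f'_j]_D$.

*Step 5. Reaching the model along the $a$-axis.* For $(y,b)\in Q\times R$, let $h_{ip}(y,b)$ be the unique $a\in[g_p(y),g_{p+1}(y)]$ such that
$$f_i(y,a)=\operatorname{median}\big(b,\ c_{ip}(y),\ c_{i,p+1}(y)\big).$$
It exists by the intermediate value theorem and is unique by (i). The function $h_{ip}$ is bounded and has closed graph, so it is continuous. By (i),
$$\operatorname{sign}\big(f_i(y,a)-b\big)=\epsilon_{ip}(y)\operatorname{sign}\big(a-h_{ip}(y,b)\big)\quad\text{for }a\in I_p(y),\tag{$**$}$$
where $\epsilon_{ip}=\operatorname{sign}(c_{i,p+1}-c_{ip})$, which is $\pm1$ when $I_p(y)\neq\emptyset$. Define $h'_{ip}$ from $f'_i$ in the same way. By the statement, $(**)$ holds for $f'_i$ and $h'_{ip}$ with the same $\epsilon_{ip}$.

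We claim that at each $(y,b)$ the lists $(g_p,h_{ip})_{i,p}$ and $(g_p,h'_{ip})_{i,p}$ satisfy the same inequalities. If $b$ is not strictly between $c_{ip}(y)$ and $c_{i,p+1}(y)$, then $h_{ip}$ and $h'_{ip}$ are the same end of $[g_p(y),g_{p+1}(y)]$. Otherwise both lie in $I_p(y)$. The intervals $I_p(y)$ are disjoint and contain no $g_q(y)$. So it remains only to compare $h_{ip}$ with $h_{jp}$ when both lie in $I_p(y)$.

In that case put $a=h_{jp}(y,b)$ in $(**)$. Then $b=f_j(y,a)$. Hence the sign of $h_{jp}-h_{ip}$ is $\epsilon_{ip}(y)$ times the constant sign of $f_i-f_j$ on $\{y\}\times I_p(y)$. By the statement, the same computation gives the same sign for $h'_{jp}-h'_{ip}$. This proves the claim.

Apply lemma 1.1(1) to these two lists, with base $Q\times R$ and fiber coordinate $a$, and extend by the note. We obtain a lift $(y,a,b)\mapsto(y,a',b)$ of the identity. For $y\in Q$, the increasing map $a\mapsto a'$ fixes each $g_p(y)$ and sends $h_{ip}(y,b)$ to $h'_{ip}(y,b)$. It therefore maps each $I_p(y)$ onto itself. By (ii), the lift maps $D\times R$ onto itself for each $D\in\mathcal D$. Furthermore,
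$$\operatorname{sign}\big(f_i(y,a)-b\big)=\operatorname{sign}\big(f'_i(y,a')-b\big)\quad\text{for }(y,a)\in B.$$
For $a\in I_p(y)$ this follows from $(**)$. For $a=g_p(y)$ both sides are the sign of $c_{ip}(y)-b$. Hence this lift also carries $[f_i,f_j]_D$ onto $[f'_i,f'_j]_D$. ∎

*Proof of theorem 2.2(2).* We use induction on $n$, the case $n=0$ being trivial. Let $\tau$ be $L$-triangular and let $\tau'$ be $L'$-triangular.

Take $L$ as last axis. A simplex in $R^n$ is a band over its projection, bounded below by a maximum of affine functions and above by a minimum of affine functions. Write each $\tau(A)$ as a union of such bands and pull them back by $\tau$. By $(*)$, each $A\in\mathcal A$ is then a finite union of $L$-bands $[f_i,f_j]_D$. Here $D$ runs through a finite family $\mathcal D$ straightened by $\bar\tau$, and each $\tau_*f_i$ is PL on every polyhedron.

Put $B=\bigcup\mathcal D$. Add to $\mathcal D$ the sets $B\cap\{f_i\le f_j\}$, which $\bar\tau$ also straightens by $(*)$. In the same way $\tau'$ expresses each $A$ as a union of $L'$-bands, with data $f'_i$, $\mathcal D'$, $B'$.

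*Case $L=L'$.* Take a cube $Q\supset B\cup B'$. Apply theorem 2.2(1) and lemma 2.3 to all the functions $f_i|_Q$ and $f'_i|_Q$ together. This gives an $L$-triangular $\mu$ such that $\bar\mu$ straightens $Q$ and $\mathcal D\cup\mathcal D'$, and all $\mu_*f_i$ and $\mu_*f'_i$ are PL on $\bar\mu(Q)$. In particular, $\mu$ straightens $\mathcal A$.

Both $\bar\tau$ and $\bar\mu$ are triangular and straighten $\mathcal D$. By induction, a PL homeomorphism $\phi:\bar\tau(B)\to\bar\mu(B)$ carries $\bar\tau(D)$ onto $\bar\mu(D)$ for every $D\in\mathcal D$. Taking $D=B\cap\{f_i\le f_j\}$, we see that lemma 1.1(2) applies to $\phi$ and the lists $(\tau_*f_i)$, $(\mu_*f_i)$.

By $(*)$, the resulting PL lift carries $\tau([f_i,f_j]_D)$ onto $\mu([f_i,f_j]_D)$, and hence $\tau(A)$ onto $\mu(A)$. So $\tau\sim\mu$. Likewise $\tau'\sim\mu$, and therefore $\tau\sim\tau'$.

*Case $L\ne L'$.* Here $n\ge2$. Apply lemma 2.5 to the $L$-bands and to the $L'$-bands above, obtaining sets $Z$ and $Z'$. By (F3), choose a line $L^*$ good for $Z\cup Z'$. The lemma gives an $L$-triangular $\rho_1$, an $L'$-triangular $\rho_2$, and $L^*$-triangular $\rho_1^*,\rho_2^*$. All four straighten $\mathcal A$, and $\rho_\nu(A)=\rho_\nu^*(A)$ for $\nu=1,2$ and $A\in\mathcal A$. Then
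$$\tau\sim\rho_1\sim\rho_1^*\sim\rho_2^*\sim\rho_2\sim\tau'.$$
The first, third and fifth relations hold by the previous case. The other two are given by identity maps. This completes the proofs of theorems 2.2 and 2.1. ∎

The isotopy statement that accompanies the theorem in [S₂] follows, as it does there, by the Alexander trick.

**Complement of theorem 2.1.** *The homeomorphism $\pi$ is definably isotopic to a PL homeomorphism, through homeomorphisms carrying each $X_{1,i}$ onto $X_{2,i}$.*

*Proof.* First let $\kappa$ be a homeomorphism of $|K|$ that maps each simplex of a finite simplicial complex $K$ onto itself. We build a homeomorphism of $|K|\times[0,1]$ that preserves the last coordinate, equals $\kappa$ at level $0$, and is the identity at level $1$. Proceed by induction on $\dim\sigma$, extending from $\partial(\sigma\times[0,1])$ to $\sigma\times[0,1]$ by coning from $(\hat\sigma,1/2)$, where $\hat\sigma$ is the barycenter. The result is an isotopy $\kappa_t$ from $\kappa$ to the identity that preserves every simplex.

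Now take simplicial decompositions $K_\nu$ of $X_\nu$ in which the $X_{\nu,i}$ are subcomplexes. By theorem 2.2(1), choose $\tau$ straightening the simplexes of $K_2$ and the sets $\pi(\sigma)$, $\sigma\in K_1$. Theorem 2.1 gives PL homeomorphisms $\omega_\nu:X_\nu\to\tau(X_2)$ with $\omega_1(\sigma)=\tau\pi(\sigma)$ for $\sigma\in K_1$ and $\omega_2(\sigma)=\tau(\sigma)$ for $\sigma\in K_2$.

The homeomorphisms $\kappa=\omega_1^{-1}\tau\pi$ and $\lambda=\tau^{-1}\omega_2$ preserve the simplexes of $K_1$ and $K_2$, respectively. Hence $\lambda_t\,\omega_2^{-1}\omega_1\,\kappa_t$ is the required isotopy from $\pi$ to $\omega_2^{-1}\omega_1$. ∎
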